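\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\jD}{\langle\nabla\rangle}
\newcommand{\zl}{\underline{z}}
\newcommand{\zu}{\overline{z}}
\newcommand{\Lu}{\overline{\Lambda}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\bB}{\mathbf{B}}
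\newcommand{\bC}{\mathbf{C}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bw}{\boldsymbol{\varpi}}
\newcommand{\dtau}{\,\frac{d\tau}{\tau}}
\allowdisplaybreaks

\begin{document}

\title[Singular Systems with Space-Dependent Coefficients]{Asymptotics and Scattering for Critically Weakly Hyperbolic and Singular Systems with Space-Dependent Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first-order linear hyperbolic systems whose speeds degenerate, and whose lower-order coefficients blow up, at the critical rates as $t\searrow0$.
For coefficients depending only on $t$, and for separated speeds, Sabitbek and Shao constructed a renormalized unknown that obeys estimates without loss in both time directions, down to $t=0$.
We prove this for symmetrizable systems whose coefficients depend on both $t$ and $x$.
The rates of degeneracy may vary with direction and position, and there is no condition on the eigenvalues of the Fuchsian term or on the multiplicities of the speeds.

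For speeds of constant multiplicity, the renormalization is pseudodifferential up to a unitary factor, and we compute the exact loss of regularity in each direction.
An example shows that one crossing of speeds can rule out every non-oscillatory renormalization.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns linear hyperbolic systems on $(0,1]_t\times\R^d_x$ that are degenerate and singular at $t=0$. The basic example is
\begin{equation}\label{eq.intro}
\partial_tU=\sum_{i=1}^dt^{\ell_i(x)}A_i(t,x)\,\partial_{x_i}U+t^{-1}B(t,x)\,U+F,\qquad \inf_{x,i}\ell_i(x)>-1 .
\end{equation}
We address three questions:
\begin{itemize}
\item \emph{Asymptotics}: which quantities built from $U$ converge as $t\searrow0$, and in which norm?
\item \emph{Scattering}: can these limits be prescribed freely, with estimates in the same norm?
\item \emph{Loss of regularity}: how many derivatives are lost between $t=0$ and $t=1$?
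\end{itemize}

\subsection{Background and Motivations}

\subsubsection{Space-Independent Coefficients}

Sabitbek and Shao \cite{SS} answered these questions for a large class of systems with coefficients independent of $x$. Their work includes the sharp result of Li \cite{Li} for the wave equation on Kasner spacetimes. They split time-frequency space according to the size of a rescaled time $z$, and they diagonalize to high order in the pseudodifferential zone $z\ll1$ and in the hyperbolic zone $z\gg1$. Their main result \cite[Theorems 1.1 and 1.2]{SS} gives a renormalized unknown $U_A$ that has a limit at $t=0$ and satisfies $|U_A(0,\xi)|\simeq|U_A(1,\xi)|$ uniformly in $\xi$.

They identify independence of $x$ as the key restriction of that result. It also assumes that the characteristic speeds are uniformly separated. Without separation, they obtain estimates for two unknowns that in general differ, one for each time direction.

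\subsubsection{Space-Dependent Coefficients}

The closest earlier work is by Dreher and Witt \cite{DW1,DW2}; see also Yagdjian \cite{Y} for parametrices. They treat symmetrizable systems with one integer exponent $\ell\geq1$ and with no Fuchsian term in the pseudodifferential zone. They prove an estimate forward from $t=0$, with an upper bound for the loss at each $x$, and they show that the bound is sharp for a class of operators.

For singular equations, Tahara \cite{Ta} obtained expansions of smooth solutions under conditions on the characteristic exponents. Mandai and Tahara \cite{MT} described the solutions of holomorphic Fuchsian systems without such conditions. Vasy \cite{V} constructed the scattering operator for scalar waves on asymptotically de Sitter spaces, where the degeneracy is isotropic. For anisotropic systems of wave equations, Ringstr\"om \cite{R} and Petersen \cite{P} derived asymptotics near an observer approaching a big bang. Li \cite{Li} points out that a sharp scattering theory on inhomogeneous backgrounds may require operators depending on both $x$ and $\xi$.

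\subsection{The Main Results}

\subsubsection{Setting and Assumptions}

We write the system as $t\partial_tU=\Op(a)U+tF$, and we measure the degeneracy by a function $\Lambda(t,x,\xi)$. For \eqref{eq.intro}, it is essentially the length of $(t^{\ell_i(x)+1}\xi_i)_i$. We assume the following, with details in Section \ref{sec.prelim}:
\begin{itemize}
\item Where $\Lambda$ is small, $a$ equals a time-independent matrix $B_P$ up to a decaying error. The eigenvalues of $B_P$ may cross or resonate, and its Jordan type may vary with $x$.
\item Where $\Lambda$ is large, $a$ is symmetrizable up to a bounded Fuchsian term $B_H$.
\end{itemize}
For instance, \eqref{eq.intro} is covered for any Hermitian $A_i$ and any $B$, if these and the $\ell_i$ are smooth up to $t=0$ and bounded with all derivatives.

\subsubsection{The Theorem Statements}

We construct injective operators $\mc R(t)$, independent of $s\in\R$, and set $U_A:=\mc RU$ and $F_A:=\mc RF$. The unknown $U_A$ has one component for each of the two zones. The asymptotic datum $u_0$ is the coefficient of $t^{B_P}$ in $U$. It lies in a space $\mc X^s$ with norm $\|\Gamma u_0\|_{H^s}$, where $\Gamma$ is an invertible pseudodifferential operator determined by $B_P$ and $\Lambda$. Proposition \ref{thm.norm} describes this norm explicitly.

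\begin{theorem}[Asymptotics]\label{thm.intro_asymp}
Let $U$ be a solution with $U_A(1)\in H^s$ and $F_A\in L^1((0,1);H^s)$. Then $U_A(t)$ converges in $H^s$, as $t\searrow0$, to $(\Gamma u_0,0)$ for a unique $u_0\in\mc X^s$, and
\[
\|u_0\|_{\mc X^s}\lesssim\|U_A(t)\|_{H^s}+\int_0^t\|F_A\|_{H^s}\,d\tau,\qquad 0<t\leq1 .
\]
\end{theorem}

\begin{theorem}[Scattering]\label{thm.intro_scat}
Let $u_0\in\mc X^s$ and $F_A\in L^1((0,1);H^s)$. Then exactly one solution satisfies $U_A(t)\to(\Gamma u_0,0)$ in $H^s$, and
\[
\|U_A(t)\|_{H^s}\lesssim\|u_0\|_{\mc X^s}+\int_0^t\|F_A\|_{H^s}\,d\tau,\qquad 0<t\leq1 .
\]
\end{theorem}

The precise version of both statements is Theorem \ref{thm.main}. The convergence takes place in $H^s$ itself, whereas the Sobolev convergence in \cite{SS} is stated with an arbitrarily small loss.

\begin{remark}
How explicit $\mc R$ is in the hyperbolic zone depends on the speeds. In general, $\mc R$ contains the inverse solution operator of a truncated, block-diagonal system. For speeds of constant multiplicity, this factor is a pseudodifferential operator composed with unitary scalar propagators. For simple speeds, that pseudodifferential operator has exactly the size of the integrating factor of \cite{SS}, computed at frozen $x$. See Theorem \ref{thm.structure}. When speeds cross, a renormalization of the kind used in \cite{SS} need not exist, even for $x$-independent coefficients; see Proposition \ref{thm.cross}.
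\end{remark}

For $F=0$, let $\mathscr S$ be the map $u_0\mapsto U(1)$. The following is a special case of Theorem \ref{thm.loss}, which also allows variable exponents.

\begin{theorem}[Loss of Regularity]\label{thm.intro_loss}
In \eqref{eq.intro}, let the $\ell_i$ be constant. Suppose that $\sum_i\omega_iA_i$, $|\omega|=1$, is smoothly and uniformly diagonalizable, with real, uniformly separated eigenvalues of constant multiplicity. Set
\[
\gamma_\pm:=\sup\frac{\pm\Re\beta}{\ell+1}.
\]
The supremum is over all $x$, all $\ell\in\{\ell_1,\dots,\ell_d\}$, all unit vectors $\omega$ with $\omega_i=0$ whenever $\ell_i\neq\ell$, all spectral projections $\Pi$ of $\sum_i\omega_iA_i(0,x)$, and all eigenvalues $\beta$ of $\Pi B(0,x)$ on the range of $\Pi$. Then $\mathscr S:\mc X^s\to H^{s-\gamma}$ is bounded for $\gamma>\gamma_+$ and unbounded for $\gamma<\gamma_+$. The same holds for $\mathscr S^{-1}:H^{s+\gamma}\to\mc X^s$, with $\gamma_-$. For simple speeds, both endpoint bounds hold.
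\end{theorem}

Thus, if the $\ell_i$ are distinct, only the coordinate directions contribute to the loss.

\subsubsection{Ideas of the Proof}

The zones and the two high-order renormalizations follow the plan of \cite{SS} and of the earlier work cited there. The weighted energy in the hyperbolic zone, and the use of a bounded monotone multiplier to absorb remainders, have precedents in \cite{DW1}. We approximate flows of operators of order zero as in Texier \cite{Te}. Dependence on $x$ causes three further difficulties.

First, the Jordan form of $B_P(x)$ is discontinuous, and commutators with $B_P(x)$ need not gain any decay in $t$. We therefore solve the equations for the renormalization exactly, at the level of operators, using a partition of unity adapted to the spectrum of $B_P$.

Second, quantizing the integrating factor $z^{-B_P(x)}$ produces composition errors that can exceed the main term. We replace it by $\Gamma t^{-B_P}$, where $\Gamma$ compares $t^{B_P}$ with the flow of $B_P$ cut off to $z\lesssim1$. This operator is exactly invertible, and both it and its inverse are of order zero where $z\simeq1$.

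Third, in the anisotropic case the rescaled frequency can change greatly along bicharacteristics. We use a decreasing family of phase-space metrics in which commutators with the generator are integrable in time. This yields an Egorov theorem that is uniform down to $t=0$.

\subsection{Beyond the Main Results}

Section \ref{sec.app} verifies the assumptions for differential systems, including ones adapted to non-commuting frames, and computes the loss of regularity. For anisotropic wave equations, the Sobolev loss improves on that of \cite{SS} even for constant coefficients.

Unlike \cite{SS}, we need symbol estimates in $\xi$. We allow $B_P$ to depend on $x$ or on $\xi$, but not on both. Neither condition on $a$ is a restriction for differential systems. We do not determine the exact loss when speeds cross.

\subsection{Notations}

We write $\imath$ for the imaginary unit, $\Op$ for the Weyl quantization, and $\#$ for the corresponding product of symbols. The norm of $H^s(\R^d)$ is $\|\cdot\|_s$, and $H^{\pm\infty}$ are the intersection and the union of these spaces. Symbols are matrix-valued unless they are called scalar, and they are continuous in time together with all $(x,\xi)$-derivatives. \emph{All symbol and operator bounds are uniform in the time variables.} The propagator of $P(t)$ is the solution of $t\partial_tE(t,\tau)=P(t)E(t,\tau)$, $E(\tau,\tau)=I$.

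\section{General Hyperbolic Systems}

\subsection{Preliminaries}\label{sec.prelim}

\subsubsection{The General Setting}

\begin{assumption}[General Setting]\label{ass.gen}
Fix constants $0<\delta<\sigma<\sigma_-\leq\sigma_+$ and a smooth function $\Lambda>0$ on $(0,1]\times\R^d_x\times\R^d_\xi$ such that
\begin{gather}
\label{eq.L1}\sigma_-\leq t\partial_t\log\Lambda\leq\sigma_+,\qquad 1\leq\Lambda(1,x,\xi)\simeq\jx,\\
\label{eq.L2}|(t\partial_t)^k\partial_x^\beta\partial_\xi^\alpha\Lambda|\leq C_{k\alpha\beta}\,\Lambda\,t^{-\delta|\beta|}(t^\sigma/\Lambda)^{|\alpha|}\quad\text{where }\Lambda\geq1 .
\end{gather}
The system, for an unknown with values in $\C^n$, is
\begin{equation}\label{eq.system}
t\partial_tU=AU+tF,\qquad A(t):=\Op(a(t)).
\end{equation}
We always take $U\in C((0,1];H^{-k})$ and $F\in L^1_{\mathrm{loc}}((0,1];H^{-k})$ for some $k$.
\end{assumption}

\begin{definition}
The \emph{rescaled frequency} $r(x,\xi)\geq1$ is defined by $\Lambda(1/r,x,\xi)=1$, and the \emph{rescaled time} is $z:=tr$. We also set
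\[
\zl:=\min(z,1),\quad \zu:=\max(z,1),\quad \zeta:=\zl/\zu,\quad \Lu:=\max(\Lambda,1),\quad \kappa:=\sigma-\delta,\quad\kappa':=\kappa/\sigma_+ .
\]
\end{definition}

By \eqref{eq.L1}, we have $z^{\sigma_-}\leq\Lambda\leq z^{\sigma_+}$ for $z\geq1$. This, and implicit differentiation with \eqref{eq.L2}, give
\[
r^\sigma\lesssim\jx\lesssim r^{\sigma_+},\qquad|\partial_x^\beta\partial_\xi^\alpha r|\lesssim r^{1+\delta|\beta|-\sigma|\alpha|}.
\]

\begin{definition}
For $\tau\in[0,1]$, put $\hat\tau:=\max(\tau,1/r)$ and
\[
\pp_\tau:=\hat\tau^{-\delta},\qquad\qq_\tau:=\hat\tau^\sigma/\Lambda(\hat\tau,x,\xi),\qquad g_\tau:=\pp_\tau^2dx^2+\qq_\tau^2d\xi^2,\qquad h_\tau:=\pp_\tau\qq_\tau .
\]
\begin{itemize}
\item $S_\tau(w)$ consists of the symbols with $|\partial_x^\beta\partial_\xi^\alpha b|\leq C_{\alpha\beta}\,w\,\pp_\tau^{|\beta|}\qq_\tau^{|\alpha|}$ for all $\alpha,\beta$.
\item $S(w):=S_0(w)$ and $\Psi(w):=\Op S(w)$.
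\item $\Sigma^\mu$ consists of the families with $(t\partial_t)^kb(t)\in S_t(\Lu^\mu)$ for all $k\geq0$.
\end{itemize}
\end{definition}

Both $\pp_\tau$ and $\qq_\tau$ are non-increasing in $\tau$, so $S_t(w)\subset S_\tau(w)$ for $\tau\leq t$. Moreover, $g_t\simeq g_0$ wherever $z$ is bounded, and
\begin{equation}\label{eq.h}
1\leq\pp_\tau\leq r^\delta,\qquad\jx^{-1}\lesssim\qq_\tau\leq r^{-\sigma},\qquad h_\tau\leq h_0=r^{-\kappa}\lesssim\jx^{-\kappa'},\qquad \zl^\kappa\,\Lu\,h_t=t^\kappa .
\end{equation}
In particular, $h_t\leq\Lu^{-1}$.

\subsubsection{The Calculus}

Call a locally Lipschitz function $w>0$ a \emph{$g_\tau$-weight} if
\[
|\partial_x\log w|\lesssim\pp_\tau,\qquad|\partial_\xi\log w|\lesssim\qq_\tau,\qquad(w/w(0,0))^{\pm1}\lesssim\jx^C .
\]
Examples are $\pp_\tau$, $\qq_\tau$, $\jx$, and, for $t\geq\tau$, also $\zl(t)$ and $\Lu(t)$. For $\tau=0$ we may add $r$ and $z$. Sums, products, powers, maxima and minima of weights are weights.

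With $g^\natural:=g_\tau/h_\tau$, every $g_\tau$-weight satisfies
\begin{equation}\label{eq.temp}
(w(Y)/w(X))^{\pm1}\lesssim(1+g^\natural_X(Y-X))^C,\qquad X,Y\in\R^{2d}.
\end{equation}
Indeed, if $g_{\tau,X}(Y-X)$ is small, then the gradient bounds make $\pp_\tau$, $\qq_\tau$ and $w$ comparable at $X$ and $Y$. Otherwise, $g^\natural_X(Y-X)\gtrsim\langle\xi_X\rangle^{\kappa'}+\langle\xi_X\rangle^{-C}|\xi_Y-\xi_X|^2$, and the polynomial bounds on $w$ suffice.

Hence $g_\tau$ is a H\"ormander metric with Planck function $h_\tau$, uniformly in $\tau$. We use the following facts from \cite[Sections 18.5 and 18.6]{H}:
\begin{itemize}
\item If $b_j\in S_\tau(w_j)$, for $g_\tau$-weights $w_j$, then
\[
b_1\#b_2-b_1b_2\in S_\tau(w_1w_2h_\tau),\qquad b_1\#b_2-b_1b_2-\tfrac1{2\imath}\{b_1,b_2\}\in S_\tau(w_1w_2h_\tau^2).
\]
\item Operators in $\Psi(\jx^\mu)$ are bounded from $H^s$ to $H^{s-\mu}$.
\item (Sharp G\aa rding inequality.) If $b\in S(r^\kappa)$ is a non-negative matrix, then $\Op(b)\geq-C$.
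\end{itemize}

A family of operators is \emph{negligible} if its norm on each $H^s$ is $O(t^\nu)$ for some $\nu>0$. We write $\equiv$ for equality modulo negligible families. We will often use that
\begin{equation}\label{eq.negl}
\Psi(\zl^\mu r^{-\kappa})\subset t^{\min(\mu,\kappa)}\Psi(1),\qquad\mu>0 .
\end{equation}

Let $\mc L^\mu$ be the space of operators $P$ for which all iterated commutators $\ad_x^\alpha P$, $|\alpha|\geq0$, are bounded from $H^s$ to $H^{s-\mu}$ for all $s$. Then $\Psi(\jx^\mu)\subset\mc L^\mu$ and $\mc L^\mu\mc L^{\mu'}\subset\mc L^{\mu+\mu'}$.

\begin{lemma}\label{thm.recog}
The following statements hold:
\begin{enumerate}
\item If $w$ is a $g_0$-weight and $P\in\Psi(w)+w(0,0)\mc L^{-N}$ for every $N$, then $P\in\Psi(w)$.
\item If $P$ ranges over a bounded subset of $\Psi(1)$, then so does $(I+\nu P)^{-1}$ for small $|\nu|$.
\end{enumerate}
\end{lemma}

\begin{proof}
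By Sobolev embedding, the kernel $k$ of an element of $\mc L^{-N}$ has $(x-y)^\alpha\partial_{x,y}^\beta k$ bounded for all $\alpha$ and all $|\beta|<N-d$. Thus its symbol $b$ has $\jx^j\partial_x^\beta\partial_\xi^\alpha b$ bounded for $j+|\beta|<N-d$. With \eqref{eq.h}, this controls any given seminorm of $S(w)$ once $N$ is large, which proves (1).

In (2), the operator $T:=I+\nu P$ is invertible on $L^2$. Every $\ad_x^\alpha T^{-1}$ is bounded on $L^2$, since $\ad_xT^{-1}=-T^{-1}(\ad_xT)T^{-1}$. The symbol of $T$ is uniformly invertible, so there is $T'\in\Psi(1)$ for which $R:=I-TT'$ and $R':=I-T'T$ lie in $\Psi(\jx^{-N})$. Then
\[
T^{-1}=T'+R'T'+R'T^{-1}R .
\]
The last term and its commutators with $x$ map $H^{-N}$ to $H^N$. The same kernel argument applies.
\end{proof}

The next lemma is a version of the approximation in \cite{Te}.

\begin{lemma}\label{thm.flow}
Let $b(t)\in S(1)$. There is $K>0$ such that the propagator of $\Op(b)$ satisfies $E(t,\tau)\in\Psi((t/\tau+\tau/t)^K)$ for $t,\tau\in(0,1]$.
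\end{lemma}

\begin{proof}
Let $K_0$ bound both $|b|$ and the $L^2$-norm of $\Op(b)$, and put $l:=|\log(t/\tau)|$. Call a family \emph{moderate} if each of its seminorms is $O(e^{K_0l}(1+l)^p)$, where $p$ may depend on the seminorm. A Duhamel integral with two moderate factors is moderate.

Now $E$ is moderate on $L^2$, and $[\jD^s,\Op(b)]$ has order $s-\kappa'$. By Duhamel's formula and induction in steps of $\kappa'$, $E$ is moderate on $H^s$ for $s\geq0$. Duality gives all $s$. Commuting the equation with $x$ repeatedly shows that $E$ is moderate in $\mc L^0$.

Define symbols $e_k(t,\tau)$, with $e_0=I$ and $e_{k+1}=0$ at $t=\tau$, by
\[
t\partial_te_0=be_0,\qquad t\partial_te_{k+1}=be_{k+1}+(b\#e_k-be_k).
\]
Differentiating these ordinary differential equations shows inductively that $e_k$ is moderate in $S(r^{-k\kappa})$. The operator $\Op(e_0+\dots+e_{j-1})$ solves the equation for $E$ up to an error that is moderate in $\Psi(r^{-j\kappa})$. It therefore differs from $E$ by a family that is moderate in $\mc L^{-j\kappa'}$. Lemma \ref{thm.recog} gives the claim with $K=K_0+1$.
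\end{proof}

\subsubsection{Detailed Assumptions}

Fix $z_0\geq2$, and define the zones $Z_P:=\{z\leq1\}$ and $Z_H:=\{z\geq z_0\}$. Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_H:=1-\chi(z/z_0)$.

\begin{assumption}[Order of $a$, and Assumptions on $Z_P$]\label{ass.p}
We have $a\in\Sigma^1$. There are $\varepsilon>0$ and a time-independent $B_P\in S(1)$, which is a function of $x$ alone or of $\xi$ alone, such that $a-B_P$ satisfies the estimates of $S(z^\varepsilon)$ on $Z_P$. We write $\bB:=\Op(B_P)$.
\end{assumption}

\begin{assumption}[Assumptions on $Z_H$]\label{ass.h}
On $Z_H$ we have
\[
M_HaM_H^{-1}+(t\partial_tM_H)M_H^{-1}=\imath D_H+B_H,
\]
where the following hold:
\begin{itemize}
\item $M_H^{\pm1}$ and $B_H$ satisfy the estimates of $\Sigma^0$, and $D_H$ satisfies those of $\Sigma^1$.
\item $D_H$ is Hermitian. It is block-diagonal for a partition $\mc G$ of $\{1,\dots,n\}$, and the spectra of different blocks are at distance $\gtrsim\Lambda$ from each other.
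\end{itemize}
We write $B_{\mc G}$ for the block-diagonal part of $B_H$.
\end{assumption}

The partition with one block is allowed, so Assumption \ref{ass.h} only requires symmetrizability.

\begin{definition}
The system has \emph{constant multiplicity} if each block of $D_H$ is a scalar multiple of the identity. Following \cite{SS}, it is \emph{semi-strictly hyperbolic} if each block has size one.
\end{definition}

On any interval $[t_0,1]$ with $t_0>0$, the class $\Sigma^\mu$ is the standard class $S^\mu_{1,0}$. There, \eqref{eq.system} is a symmetrizable hyperbolic system, and it is well-posed in every $H^s$ in both time directions \cite[Chapter IV]{Tay}.

\subsection{The Pseudodifferential Zone}

\subsubsection{Higher-Order Renormalization}

\begin{lemma}\label{thm.homol}
Let $\mu>0$, $0<\nu<\mu/5$, and $Y\in\Psi(\zl^\mu)$. There is $N\in\Psi(z^\mu+z^{\mu-5\nu})$ with
\[
t\partial_tN-[\bB,N]=Y .
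\]
\end{lemma}

\begin{proof}
Cover the closure of the range of $B_P$ by finitely many open sets of matrices, on each of which the spectrum stays well inside a union of disjoint discs of radius at most $\nu$. Take a subordinate smooth partition of unity. For each member $\varphi$ of the partition and each of its discs, form
\[
\Pi_k:=\varphi(B_P)\,\frac1{2\pi\imath}\oint(\lambda-B_P)^{-1}d\lambda,
\]
and let $\beta_k$ be the real part of the center of the disc. Then $\sum_k\Pi_k=I$. Inserting $\tau^\lambda$ in the integral gives
\[
\tau^{B_P}\Pi_k\in S(\tau^{\beta_k}e^{\nu|\log\tau|}),\qquad\tau>0 .
\]
Since $B_P$ depends on only one of $x$ and $\xi$, the map $\Op$ is multiplicative on functions of $B_P$. Hence
\[
I_{kl}(t,\tau):=(t/\tau)^{\bB}\Op(\Pi_k)\,Y(\tau)\Op(\Pi_l)(\tau/t)^{\bB}\in\Psi\big((t/\tau)^{\beta_k-\beta_l}e^{2\nu|\log(t/\tau)|}\min(1,\tau r)^\mu\big).
\]

If $\beta_k-\beta_l\leq\mu-3\nu$, set $N_{kl}:=\int_0^tI_{kl}\,d\tau/\tau$. The weight integrates to at most
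\[
\int_0^t(t/\tau)^{\mu-\nu}(\tau r)^\mu\dtau\lesssim z^\mu .
\]
Otherwise, set $N_{kl}:=-\int_t^1I_{kl}\,d\tau/\tau$. With $y=\tau r$, the weight integrates to at most
\[
\int_z^\infty(z/y)^{\mu-5\nu}\min(1,y)^\mu\,\frac{dy}y\lesssim z^{\mu-5\nu}.
\]
In both cases, $t\partial_tN_{kl}-[\bB,N_{kl}]=\Op(\Pi_k)Y\Op(\Pi_l)$. Sum over $k$ and $l$.
\end{proof}

\begin{lemma}\label{thm.QP}
For each $m\in\N$, there is $n_P\in S(\zl^{\varepsilon/2}\zu^C)$, for some $C$, with the following property. For each $0<\rho<1$, the operator
\[
Q_P:=\Op\big(\chi(\rho z)I+\chi(z/\rho)\,n_P\big)\in\Psi(1)
\]
satisfies $R_P:=t\partial_tQ_P+Q_PA-\bB Q_P\in\Psi(\zeta^m)$.
\end{lemma}

\begin{proof}
Let $R_0:=\Op(\chi(z)(a-B_P))$, which lies in $\Psi(\zl^\varepsilon\zu^{-N})$ for all $N$. Starting from $N_0:=I$, solve
\[
t\partial_tN_k-[\bB,N_k]=-N_{k-1}R_0
\]
by Lemma \ref{thm.homol}, with $\mu=(k+1)\varepsilon/2$ and $\nu=\varepsilon/10$. Inductively, the right-hand side lies in $\Psi(\zl^\mu)$, and both $N_k$ and $t\partial_tN_k$ lie in $\Psi(z^{k\varepsilon/2}\zu^{\varepsilon/2})$. Take $j\geq2m/\varepsilon$, and let $n_P$ be the symbol of $N_1+\dots+N_j$. Then $\tilde Q:=I+\Op(n_P)$ satisfies
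\[
t\partial_t\tilde Q+\tilde Q(\bB+R_0)-\bB\tilde Q=N_jR_0\in\Psi(\zl^m).
\]

The symbols of $Q_P-\tilde Q$, of its $t\partial_t$-derivative, and of $A-\bB-R_0$ vanish for $z\leq\rho$. They thus lie in $S(\zl^m\zu^C)$, and so $R_P\in\Psi(\zl^m\zu^{C'})$. The symbol of $Q_P$ vanishes for large $z$, so also $R_P\in\Psi(\zu^{-m})$. Together these give the claim.
\end{proof}

\subsubsection{The Integrating Factor}

Let $E_P$ be the propagator of $\bB_0:=\Op(\chi(z)B_P)$.

\begin{lemma}\label{thm.Gamma}
The limit $\Gamma:=\lim_{t\searrow0}E_P(1,t)\,t^{\bB}$ exists and is invertible on $H^{\pm\infty}$. For some $K$, the operators
\[
\mc E_P(t):=\Gamma\,t^{-\bB}
\]
satisfy $\mc E_P^{\pm1}\in\Psi(\zeta^{-K})$. In particular, $\Gamma^{\pm1}\in\Psi(r^K)$.
\end{lemma}

\begin{proof}
Choose $K$ so that Lemma \ref{thm.flow} holds for both $\bB_0$ and $\bB$. For every $N$, we have $\bB_0\in\Psi(\zu^{-N})$ and $\bB_1:=\bB-\bB_0\in\Psi(\zl^N)$. Fix $N>2K$. The identities
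\[
E_P(1,t)=I+\int_t^1\bB_0(\tau)E_P(\tau,t)\dtau,\qquad E_P(t,1)=I-\int_t^1E_P(t,\tau)\bB_0(\tau)\dtau
\]
show that both operators lie in $\Psi(\zl^{-K})$, since $\int_z^\infty\max(1,y)^{-N}(y/z)^K\,dy/y\lesssim z^{-K}$.

Let $\Gamma(t):=E_P(1,t)t^{\bB}$. Then
\[
t\partial_t\Gamma(t)=E_P(1,t)\bB_1t^{\bB},\qquad t\partial_t\Gamma(t)^{-1}=-t^{-\bB}\bB_1E_P(t,1).
\]
Both lie in $\Psi(t^{N-2K}r^N)$. Hence $\Gamma(t)^{\pm1}$ converge in norm, as operators of a fixed finite order, and their limits are inverse to each other. Integration gives
\begin{align*}
\Gamma t^{-\bB}&=E_P(1,t)-\int_0^tE_P(1,\tau)\bB_1(\tau)(\tau/t)^{\bB}\dtau,\\
t^{\bB}\Gamma^{-1}&=E_P(t,1)+\int_0^t(t/\tau)^{\bB}\bB_1(\tau)E_P(\tau,1)\dtau .
\end{align*}
The integrals lie in $\Psi(z^K)$, since $\int_0^z\min(1,y)^{N-K}(z/y)^K\,dy/y\lesssim z^K$.
\end{proof}

\begin{definition}
The space of asymptotic data is $\mc X^s:=\Gamma^{-1}H^s$, with $\|u\|_{\mc X^s}:=\|\Gamma u\|_s$.
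\end{definition}

The space $H^\infty$ is dense in $\mc X^s$. The norm measures the model solution $t^{\bB}u$ where $z\simeq1$:

\begin{proposition}\label{thm.norm}
Let $0\neq\psi\in C_c^\infty((0,\infty);\R)$. For $N$ large and all $u\in H^\infty$,
\[
\|u\|_{\mc X^s}^2\simeq\int_0^1\big\|\Op(\psi(z))\,t^{\bB}u\big\|_s^2\,\frac{dt}t+\|u\|_{-N}^2 .
\]
\end{proposition}

\begin{proof}
Let $e$ be the symbol of $\mc E_P^{-1}$, and put $T:=\jD^s\Op(\psi(z))\mc E_P^{-1}\jD^{-s}\in\Psi(\zeta)$. The integral equals $\langle Pv,v\rangle$, where $v:=\jD^s\Gamma u$ and $P:=\int_0^1T^*T\,dt/t\in\Psi(1)$. This gives the bound $\gtrsim$.

Modulo $S(r^{-\kappa})$, the symbol of $P$ is $\int_0^1\psi(z)^2e^*e\,dt/t$. On the support of $\psi(z)$, the symbol of $\mc E_P$ is bounded and inverts $e$ up to $O(r^{-\kappa})$. So this integral is uniformly positive definite for large $r$. G\aa rding's inequality and interpolation give $\|v\|_0^2\lesssim\langle Pv,v\rangle+\|v\|_{-N'}^2$ for every $N'$, which is the bound $\lesssim$.
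\end{proof}

\begin{remark}
If $B_P$ and $\Lambda$ do not depend on $x$, then $\mc E_P$ is the Fourier multiplier $z^{-B_P}$ of \cite{SS}, up to a bounded invertible factor, and $\|u\|_{\mc X^s}\simeq\|\Op(r^{-B_P})u\|_s$.
\end{remark}

\subsection{The Hyperbolic Zone}

\subsubsection{Higher-Order Renormalization}

\begin{lemma}\label{thm.QH}
There are symbols $M_k\in\Sigma^{-k}$, $k\geq0$, and a block-diagonal $c\in\Sigma^0$, all supported in $Z_H$, such that
\begin{equation}\label{eq.c}
M_0=\chi_HM_H,\qquad c-\chi_HB_{\mc G}\in t^\kappa\Sigma^0+\Sigma^{-1},
\end{equation}
and such that the following holds. If $m\in\N$, $j\geq m/\sigma$, and
\[
\bC:=\Op(\imath\chi_HD_H+c),\qquad Q_H:=\Op(M_0+\dots+M_j),
\]
then $R_H:=t\partial_tQ_H+Q_HA-\bC Q_H\in\Psi(\zeta^m)$.
\end{lemma}

\begin{proof}
We construct $M_k$ and block-diagonal $c_k\in\Sigma^{-k}$ so that, with $M^{(k)}:=M_0+\dots+M_k$,
\[
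\Delta_k:=t\partial_tM^{(k)}+M^{(k)}\#a-\Big(\imath\chi_HD_H+\sum_{l<k}c_l\Big)\#M^{(k)}\in\Sigma^{-k}.
\]
Where $\chi_H\neq1$ we have $\Lu\simeq1$, so all the classes $\Sigma^\mu$ agree there. Since $M_0\in S_t(\zl^\kappa)$, the last identity in \eqref{eq.h} gives $\Delta_0-\chi_HB_HM_H\in t^\kappa\Sigma^0+\Sigma^{-1}$.

Given $\Delta_k$, put $Y:=\chi_H\Delta_kM_H^{-1}$, and let $c_k$ be its block-diagonal part. On matrices with vanishing diagonal blocks, the map $N\mapsto[D_H,N]$ is self-adjoint for the Hilbert--Schmidt product, and its eigenvalues have modulus $\gtrsim\Lambda$. Hence $\imath[D_H,N]=Y-c_k$ has a solution $N\in\Sigma^{-k-1}$ supported in $Z_H$. Set $M_{k+1}:=NM_H$. Where $\chi_H=1$, and modulo $\Sigma^{-k-1}$,
\[
\Delta_{k+1}=\big(Y-\imath[D_H,N]-c_k\big)M_H=0 .
\]
This completes the induction.

Let $c:=c_0+\sum_{k\geq1}(1-\chi(\nu_k\Lambda))c_k$, where $\nu_k\to0$ so fast that $c-\sum_{l<k}c_l\in\Sigma^{-k}$ for every $k$. Then \eqref{eq.c} holds, and the symbol of $R_H$ lies in $\Sigma^{-j}\subset S(\zu^{-m})$. It also lies in $S(\zl^m\Lu)$, since the $M_k$ are supported in $Z_H$.
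\end{proof}

\subsubsection{The Integrating Factor}

Suppose $\lambda\in\Sigma^1$ is supported in $Z_H$. Then $\lambda(\tau)\in S_\tau(\tau^\kappa/h_\tau)$ by \eqref{eq.h}. Hence, for a $g_\tau$-weight $w$,
\begin{equation}\label{eq.comm}
b\in S_\tau(w)\text{ scalar}\quad\Longrightarrow\quad b\#\lambda(\tau)-\lambda(\tau)\#b\in S_\tau(\tau^\kappa w).
\end{equation}
This applies to $b=\jx^s$. It also applies to any scalar $b\in S_t(w)$ with $t\geq\tau$.

\begin{definition}
Let $\mathfrak C$ be the algebra of families $T(t)$ that are uniformly bounded on each $H^s$ and satisfy $[\Op(b),T]\equiv0$ for every scalar family $b(t)\in S_t(\zl^{1/2})$.
\end{definition}

By \eqref{eq.negl}, we have $\Psi(1)\subset\mathfrak C$. Let $E_H$ be the propagator of $\bC$, which does not depend on $m$.

\begin{lemma}\label{thm.EH}
The limits $\mc E_H(t):=E_H(0,t)$ and $\mc E_H(t)^{-1}=E_H(t,0)$ exist, as operators of a fixed finite order. There are $K$ and invertible operators $J(t)$, with $J^{\pm1}\in\Psi(\Lu^{\pm K})$, such that
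\[
\mc E_HJ^{-1}\in\mathfrak C,\qquad J^{-1}\mc E_H^{-1}\in\mathfrak C .
\]
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq.Lhat}
\hat\Lambda:=\chi(z)+(1-\chi(z))\Lambda\simeq\Lu,\qquad\vartheta:=t\partial_t\log\hat\Lambda .
\end{equation}
Then $\vartheta\geq0$ everywhere, $\vartheta\geq\sigma$ on $Z_H$, and $\vartheta\in S(\zl^N)$ for all $N$. Choose $K>0$ with $K\sigma\geq\sup|c|$, and let $J:=\Op(\hat\Lambda^K)$. Since $\hat\Lambda^K-1\in S(\zl\,\Lu^K)$, both products of $J$ with $\Op(\hat\Lambda^{-K})$ lie in $I+\Psi(\zl r^{-\kappa})$. By \eqref{eq.negl} and Lemma \ref{thm.recog}, $J$ has an inverse in $\Psi(\Lu^{-K})$ for $t\leq t_0$, if $t_0$ is small. For $t\geq t_0$, redefine $J(t):=J(t_0)$.

Let $v$ be an $H^\infty$-valued solution of $t\partial_tv=\bC v$, and put $y_\pm:=\jD^sJ^{\pm1}v$. For $t\leq t_0$, \eqref{eq.negl} and \eqref{eq.comm} give
\[
t\partial_ty_\pm=\big(\bC\pm K\Op(\vartheta)+R_\pm\big)y_\pm,\qquad R_\pm\equiv0 .
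\]
The matrices $K\vartheta\pm\frac12(c+c^*)$ are non-negative and lie in $S(\zl^\kappa)\subset t^\kappa S(r^\kappa)$. By the sharp G\aa rding inequality, $\pm t\partial_t\|y_\pm\|_0^2\geq-Ct^\nu\|y_\pm\|_0^2$ for some $\nu>0$. Together with the standard estimates on $[t_0,1]$, this shows that
\begin{equation}\label{eq.weighted}
J(\tau)E_H(\tau,t)J(t)^{-1}\quad\text{and}\quad J(t)^{-1}E_H(t,\tau)J(\tau),\qquad\tau\leq t,
\end{equation}
are uniformly bounded on each $H^s$.

In particular, $E_H$ is uniformly of order $K$. Since $\bC(\tau)\in\Psi(\tau^\sigma\jx)$, both $E_H(\tau,t)$ and $E_H(t,\tau)$ converge as $\tau\searrow0$, in norm as operators of order $K+1$. Also, $J(\tau)^{\pm1}\to I$ on $H^\infty$. So the bounds for \eqref{eq.weighted} persist at $\tau=0$, with $J(0):=I$.

Finally, let $\mathbf b:=\Op(b(t))$, with $b(t)\in S_t(\zl^{1/2})$ scalar. Then
\begin{align*}
[\mathbf b,E_H(t,0)]&=\int_0^tE_H(t,\tau)[\mathbf b,\bC(\tau)]E_H(\tau,0)\dtau,\\
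[\mathbf b,E_H(0,t)]&=-\int_0^tE_H(0,\tau)[\mathbf b,\bC(\tau)]E_H(\tau,t)\dtau .
\end{align*}
By \eqref{eq.comm}, $J(\tau)^{\mp1}[\mathbf b,\bC(\tau)]J(\tau)^{\pm1}\in\Psi(\tau^\kappa)$. Inserting these factors and using \eqref{eq.weighted}, we find that $J^{-1}[\mathbf b,\mc E_H^{-1}]$ and $[\mathbf b,\mc E_H]J^{-1}$ are $O(t^\kappa)$ on each $H^s$. Since $J^{\pm1}\mathbf bJ^{\mp1}\equiv\mathbf b$ by \eqref{eq.negl}, the lemma follows.
\end{proof}

\subsection{Scattering and Asymptotics}

\subsubsection{Joining the Zones}

We keep the two renormalizations as separate components with overlapping supports:
\[
Q:=\begin{bmatrix}Q_P\\Q_H\end{bmatrix},\qquad R:=\begin{bmatrix}R_P\\R_H\end{bmatrix},\qquad\mc E:=\diag(\mc E_P,\mc E_H).
\]

\begin{lemma}\label{thm.left}
Let $\rho$ be small, depending on $m$. Then $Q$ has a left inverse $L\in\Psi(1)$, and $Q_P':=I+\Op(\chi(z/\rho)n_P)$ has an inverse in $\Psi(1)$.
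\end{lemma}

\begin{proof}
The following bounds are uniform in $\rho\leq1/(2z_0)$. First, $\chi(z/\rho)n_P\in\rho^{\varepsilon/2}S(1)$. Next, $l_H:=(1-\chi(\rho z))M_H^{-1}$ lies in $S(1)\cap S((\rho z)^\kappa)$. Since $z\leq r$, we get $l_H\#M_k-l_HM_k\in\rho^\kappa S(1)$. Finally, $l_HM_0=(1-\chi(\rho z))I$, while $l_HM_k\in\rho^\sigma S(1)$ for $k\geq1$. Hence
\[
T:=Q_P+\Op(l_H)Q_H\in I+\rho^\nu\Psi(1)
\]
for some $\nu>0$. Apply Lemma \ref{thm.recog} to $Q_P'$ and to $T$, and set $L:=T^{-1}\begin{bmatrix}I&\Op(l_H)\end{bmatrix}$.
\end{proof}

\begin{definition}
The renormalized quantities are $U_A:=\mc RU$ and $F_A:=\mc RF$, where $\mc R:=\mc EQ$. Thus
\[
U_A=\big(\Gamma t^{-\bB}Q_PU,\ \mc E_HQ_HU\big),\qquad U=L\mc E^{-1}U_A .
\]
\end{definition}

By Lemmas \ref{thm.QP} and \ref{thm.QH}, every solution of \eqref{eq.system} satisfies
\begin{equation}\label{eq.UA}
t\partial_tU_A=\mc SU_A+tF_A,\qquad\mc S:=\mc ERL\mc E^{-1}.
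\end{equation}

\begin{proposition}\label{thm.V}
Let $m$ be large, independently of $s$. Then the propagator $\mc V(t,\tau)$ of $\mc S$ is uniformly bounded on each $H^s$, and it extends strongly continuously to $t,\tau\in[0,1]$.
\end{proposition}

\begin{proof}
Let $\theta:=\chi(z)z+(1-\chi(z))(3-\Lambda^{-1})\in S_t(\zl)$. Then
\[
t\partial_t\theta=\chi z+(1-\chi)\Lambda^{-1}t\partial_t\log\Lambda-z\chi'(z)\,(3-\Lambda^{-1}-z).
\]
All three terms are non-negative, and their sum is comparable to $\zl/\Lu$. So $\varpi:=(t\partial_t\theta)^{1/2}$ lies in $S_t((\zl/\Lu)^{1/2})$, and $\varpi^2\gtrsim\zeta^{1+\sigma_+}$. Write $\bw:=\Op(\varpi)$.

We factor $\mc S=T_1PT_2$, where
\begin{gather*}
T_1:=\diag(I,\mc E_HJ^{-1}),\qquad T_2:=\diag(I,J^{-1}\mc E_H^{-1}),\\
P:=\diag(\mc E_P,J)\,RL\,\diag(\mc E_P^{-1},J).
\end{gather*}
By Lemmas \ref{thm.Gamma} and \ref{thm.EH}, $T_1,T_2\in\mathfrak C$ and $P\in\Psi(\zeta^{m-C})$, with $C$ independent of $m$. For large $m$, the symbol of $P$ is therefore $\varpi^2b$ with $b\in S(1)$. Then $P\equiv\bw\Op(b)\bw$ by \eqref{eq.negl}. Commuting $\bw$ with $T_1$ and $T_2$ gives
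\begin{equation}\label{eq.S}
\mc S\equiv\bw\,\mc S_0\,\bw,\qquad\mc S_0:=T_1\Op(b)T_2\in\mathfrak C .
\end{equation}
In particular, $\mc S\in\mathfrak C$.

Fix $s$, let $C_s$ bound the norm of $\mc S_0$ on $H^s$, and put $\Theta_\pm:=\Op(e^{\mp C_s\theta})$. The symbols of $\Theta_\pm-I$ lie in $S_t(\zl)$. Hence
\[
\Theta_\mp\Theta_\pm\equiv I,\qquad[\Theta_\pm,\mc S]\equiv0,\qquad t\partial_t\Theta_\pm\equiv\mp C_s\bw^2\Theta_\pm .
\]
Let $t\partial_tv=\mc Sv$ and $y_\pm:=\Theta_\pm v$. For small $t$, we have $\|y_\pm\|_s\simeq\|v\|_s$ and
\[
t\partial_ty_\pm=\bw(\mc S_0\mp C_s)\bw y_\pm+R_\pm v,\qquad R_\pm\equiv0 .
\]
The adjoint of $\bw$ on $H^s$ is $\jD^{-2s}\bw\jD^{2s}\equiv\bw$. It follows that $\pm t\partial_t\|y_\pm\|_s^2\leq Ct^\nu\|y_\pm\|_s^2$ for some $\nu>0$. The upper sign bounds $\mc V$ forward in time, and the lower sign bounds it backward, for small times. Away from $t=0$, the boundedness of $\mc S$ suffices.

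Since $\varpi\lesssim(tr)^{1/2}$, \eqref{eq.S} gives $\|\mc S(t)v\|_s\lesssim t^\nu\|v\|_{s+1/\sigma}$. So for $v\in H^\infty$, the $t$- and $\tau$-derivatives of $\mc V(t,\tau)v$ are $O(t^{\nu-1})$ and $O(\tau^{\nu-1})$ in $H^s$. Thus $\mc V(t,\tau)v$ extends continuously to $[0,1]^2$. Density and the uniform bound give the same for $v\in H^s$.
\end{proof}

\subsubsection{The Main Results}

\begin{theorem}\label{thm.main}
Suppose Assumptions \ref{ass.gen}, \ref{ass.p} and \ref{ass.h} hold. Fix $m$ large and then $\rho$ small. Let $s\in\R$, and suppose $F_A\in L^1((0,1);H^s)$.
\begin{itemize}
\item \emph{Asymptotics:} Given $u\in H^{-\infty}$ with $\mc R(1)u\in H^s$, there is a unique solution of \eqref{eq.system} with $U(1)=u$. It satisfies $U_A\in C([0,1];H^s)$ and $U_A(0)=(\Gamma u_0,0)$, where
\[
u_0=\lim_{t\searrow0}t^{-\bB}Q_P(t)U(t)\quad\text{in }\mc X^s .
\]
\item \emph{Scattering:} Given $u_0\in\mc X^s$, there is a unique solution of \eqref{eq.system} with $U_A\in C([0,1];H^s)$ and $U_A(0)=(\Gamma u_0,0)$.
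\end{itemize}
In both cases, for all $t_0,t_1\in[0,1]$,
\begin{equation}\label{eq.main}
\|U_A(t_1)\|_s\lesssim\|U_A(t_0)\|_s+\bigg|\int_{t_0}^{t_1}\|F_A(\tau)\|_s\,d\tau\bigg| .
\end{equation}
In particular, for $F=0$, the map $\mathscr S:u_0\mapsto U(1)$ is an isomorphism from $\mc X^s$ onto
\[
\mc Y^s:=\{u\in H^{-\infty}:\mc R(1)u\in H^s\},\qquad\|u\|_{\mc Y^s}:=\|\mc R(1)u\|_s .
\]
\end{theorem}

\begin{proof}
For any solution and any $t,\tau>0$, \eqref{eq.UA} gives
\begin{equation}\label{eq.duh}
U_A(t)=\mc V(t,\tau)U_A(\tau)+\int_\tau^t\mc V(t,t')F_A(t')\,dt',
\end{equation}
initially in a Sobolev space of low order. Suppose $U_A$ lies in $H^s$ at one positive time. By Proposition \ref{thm.V}, $U_A\in C([0,1];H^s)$, and \eqref{eq.duh} extends to $t,\tau\in[0,1]$. This proves \eqref{eq.main}. Since $U=L\mc E^{-1}U_A$, it also proves uniqueness in both cases.

For the asymptotics, the solution exists by well-posedness at positive times. It remains to show that the second component of $U_A(0)$ vanishes. Since $\zeta^{-1}\leq r/t$, we have $\|U(t)\|_{s-C}\lesssim t^{-C}$ for some $C$. Also, $Q_H\in\Psi((tr)^N)$ for every $N$, and $\mc E_H$ is uniformly of finite order. Taking $N>C$, we see that $\mc E_HQ_HU\to0$ in some Sobolev space. Its limit in $H^s$ is therefore zero.

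For scattering, first let $u_0\in H^\infty$. Let $U^\tau$ solve \eqref{eq.system} with
\[
U^\tau(\tau)=Q_P'(\tau)^{-1}\tau^{\bB}u_0 .
\]
Both $Q_P-Q_P'$ and $Q_H$ lie in $\Psi((tr)^N)$ for every $N$. Hence $U_A^\tau(\tau)\to(\Gamma u_0,0)$ in $H^\infty$ as $\tau\searrow0$. By \eqref{eq.duh}, $U_A^\tau$ converges in $C([0,1];H^s)$ to
\[
\mc V(t,0)(\Gamma u_0,0)+\int_0^t\mc V(t,t')F_A(t')\,dt' .
\]
Then $U^\tau=L\mc E^{-1}U_A^\tau$ converges in $H^{s-C}$, locally uniformly on $(0,1]$. The limit is a solution, and its renormalization is the displayed function. For general $u_0\in\mc X^s$, approximate by elements of $H^\infty$ and pass to the limit in the same way, using \eqref{eq.main}.
\end{proof}

\subsection{Speeds of Constant Multiplicity}

In this subsection, we assume constant multiplicity and compute $\mc E_H$. Let $W(t)$ be the propagator of $\imath\Op(\chi_HD_H)$ from time $0$ to time $t$. It is unitary, and it is scalar on each block. The proof of Lemma \ref{thm.EH}, with $c=0$ and $J=I$, shows that $W^{\pm1}$ exist and are uniformly bounded on each $H^s$. Since $\partial_\xi^\alpha(\chi_HD_H)\in S(t^\sigma)$ for $\alpha\neq0$, commuting with $x$ gives $W^{\pm1}\in\mc L^0$.

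\begin{lemma}\label{thm.egorov}
Let $b\in\Sigma^0$ be block-diagonal and supported in $Z_H$. For every $N\geq0$,
\[
W^{-1}\Op(b)W-\Op(b)\in\Psi(t^\kappa\zl^N).
\]
\end{lemma}

\begin{proof}
Working entry by entry in one block, we may take $b$ and $\lambda:=\chi_HD_H$ to be scalar. Fix $t$, and put $w_k:=\zl(t)^N\jx^{-k\kappa'}$. We first claim that
\begin{equation}\label{eq.transport}
\tau\partial_\tau u-\{\lambda,u\}=f\in S_\tau(\tau^\kappa w_k),\quad u|_{\tau=t}=0\quad\Longrightarrow\quad u(\tau)\in S_\tau(t^\kappa w_k),\quad\tau\leq t .
\end{equation}

Follow a characteristic of this equation. It is stationary outside $Z_H$. Inside $Z_H$, we have $\zl(t)=1$, and the brackets of $\lambda$ with $\log\jx$ and $\log\Lambda$ are $O(\Lambda h_\tau)=O(\tau^\kappa)$. Hence, along the characteristic,
\[
\Big|\tau\frac d{d\tau}\log w_k\Big|\lesssim\tau^\kappa,\qquad\tau\frac d{d\tau}\log\pp_\tau\leq0,\qquad\tau\frac d{d\tau}\log\qq_\tau\leq C\tau^\kappa .
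\]
So the value of $w_k\pp^{|\beta|}\qq^{|\alpha|}$ at a later time is at most a constant times its value at an earlier time.

Let $\Phi(\tau)$ be the maximum of $|\partial_x^\beta\partial_\xi^\alpha u|/(w_k\pp_\tau^{|\beta|}\qq_\tau^{|\alpha|})$ over $|\alpha|+|\beta|\leq j$, evaluated on the characteristic. Apply $\partial_x^\beta\partial_\xi^\alpha$ to the equation. The terms in which some of these derivatives fall on $\lambda$ contain at most $j$ derivatives of $u$, and they are $O(\tau^\kappa\Phi\,w_k\pp_\tau^{|\beta|}\qq_\tau^{|\alpha|})$. Integrating backward from $t$ gives
\[
\Phi(\tau)\lesssim\int_\tau^t(t')^{\kappa-1}(1+\Phi(t'))\,dt' .
\]
Gronwall's inequality proves \eqref{eq.transport}.

Now put $b_0:=b(t)$, independent of $\tau$, and $f_0:=\imath(\lambda\#b_0-b_0\#\lambda)$. For $k\geq1$, let $b_k$ solve \eqref{eq.transport} with source $f_{k-1}$, and put
\[
f_k:=\imath(\lambda\#b_k-b_k\#\lambda)-\{\lambda,b_k\}.
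\]
By \eqref{eq.comm}, the second-order composition formula, and \eqref{eq.h}, we obtain inductively
\[
f_k\in S_\tau(\tau^\kappa w_k),\qquad b_{k+1}\in S_\tau(t^\kappa w_k).
\]
Also $\tau\partial_\tau b_{k+1}\in S(\tau^\kappa w_k)$, so each $b_k$ has a limit at $\tau=0$. The errors telescope:
\[
\tau\partial_\tau\big(W^{-1}\Op(b_0+\dots+b_j)W\big)=-W^{-1}\Op(f_j)W .
\]
Integration over $(0,t)$ gives
\[
W(t)^{-1}\Op(b(t))W(t)-\Op(b(t))\in\sum_{k=1}^j\Op(b_k(0))+t^{\kappa+N}\mc L^{N/\sigma-j\kappa'}.
\]
Since $j$ is arbitrary, Lemma \ref{thm.recog} concludes the proof.
\end{proof}

Let $\tilde c$ be the symbol of $W^{-1}\Op(c)W$. By Lemma \ref{thm.egorov} and \eqref{eq.c},
\begin{equation}\label{eq.ctilde}
\tilde c-\chi_HB_{\mc G}\in S\big(\zl^N(t^\kappa+\Lu^{-1})\big)\quad\text{for all }N\geq1 .
\end{equation}
This weight is integrable against $dt/t$, uniformly in $(x,\xi)$. Let $E(t,\tau)$ be the propagator of $\Op(\tilde c)$, and let $e(t,\tau)$ be the propagator of the matrix $\tilde c(\cdot,x,\xi)$ at frozen $(x,\xi)$.

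\begin{theorem}\label{thm.structure}
Suppose the system has constant multiplicity.
\begin{enumerate}
\item We have $\mc E_H(t)=E(0,t)W(t)^{-1}$. Both $E(0,t)$ and its inverse $E(t,0)$ lie in $\Psi(\zu^K)$ for some $K$.
\item Let $w(t)$ be a $g_0$-weight with $w=1$ on $Z_P$ and $w^{\pm1}\lesssim r^C$. If $e(t,\tau)\in S(w(t)/w(\tau))$ for $0\leq\tau\leq t$, then
\[
E(t,0)-\Op(e(t,0))\in\Psi(wr^{-\kappa/2}).
\]
The same holds with the two time arguments of $e$ and $E$ exchanged. Both statements also hold for each block separately.
\item If the system is semi-strictly hyperbolic, then
\[
E(0,t)_{jj}\in\Psi(e^{-\Re b_{H,j}}),\qquad E(t,0)_{jj}\in\Psi(e^{\Re b_{H,j}}),\qquad b_{H,j}:=\int_0^t(\chi_HB_{H,jj})(\tau,x,\xi)\dtau .
\]
Consequently, for large $N$,
\[
\|u\|_{\mc Y^s}\simeq\sum_{j=1}^n\big\|\Op(e^{-b_{H,j}(1)})\big(W(1)^{-1}Q_H(1)u\big)_j\big\|_s+\|u\|_{-N}.
\]
\end{enumerate}
\end{theorem}

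\begin{proof}
We have $E_H(t,\tau)=W(t)E(t,\tau)W(\tau)^{-1}$. Letting $\tau\searrow0$ gives the formula in (1). Moreover,
\[
E(t,0)=I+\int_0^tE(t,\tau)\Op(\tilde c(\tau))\dtau,\qquad E(0,t)=I-\int_0^t\Op(\tilde c(\tau))E(\tau,t)\dtau .
\]
By Lemma \ref{thm.flow}, and since $\tilde c\in S(\zl^N)$ with $N>K$, both integrals lie in $\Psi(z^K)$. This proves (1).

The symbol $f$ of $E(t,0)$ solves $t\partial_tf=\tilde c\#f$, with $f\to I$ pointwise as $t\searrow0$. Hence
\[
f(t)=e(t,0)+\int_0^te(t,\tau)\,(\tilde c\#f-\tilde cf)(\tau)\dtau .
\]
By (1), $f\in S(wr^\mu)$ for some $\mu\geq0$. The integrand then lies in $S(w(t)r^{\mu-\kappa}\zl(\tau))$. Since $\int_0^1\zl\,d\tau/\tau=1+\log r$, the integral lies in $S(wr^{\mu-\kappa/2})$. So we may replace $\mu$ by $\max(\mu-\kappa/2,0)$. After finitely many steps we reach $\mu=0$, and one more step gives the first claim in (2). For the second, note that $E(0,t)^*$ is the forward propagator of $\Op(-\tilde c^*)$.

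For (3), observe that $\pp_t=\pp_0z^{-\delta}$ and $\qq_t\leq\qq_0z^{\sigma-\sigma_-}$ on $Z_H$. So every derivative of $b_{H,j}$ of positive order satisfies the bounds of $S(1)$, while $|b_{H,j}|\lesssim\log\zu$. By \eqref{eq.ctilde},
\begin{equation}\label{eq.escalar}
e(t,\tau)_{jj}=\exp\big(b_{H,j}(t)-b_{H,j}(\tau)+b'\big),\qquad b'\in S(1).
\end{equation}
Thus (2) applies with $w=e^{\pm\Re b_{H,j}}$. The operators $E(0,1)_{jj}$ and $\Op(e^{-b_{H,j}(1)})$ are elliptic with the same weight, $Q_P(1)$ is smoothing, and $\mc R(1)$ has a left inverse of finite order. The norm equivalence follows.
\end{proof}

\subsection{Crossing Speeds}

In the semi-strictly hyperbolic setting of \cite{SS}, the renormalization is a matrix $\mc R(t,\xi)$ with two properties at times $t\simeq1$ and large $|\xi|$. For one fixed $C$, all $k$, and all homogeneous solutions,
\begin{equation}\label{eq.nonosc}
|\partial_t^k\mc R(t,\xi)|\leq C_k\jx^C,\qquad|\mc R(t,\xi)\hat U(t,\xi)|\simeq|\hat U(1/r,\xi)| .
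\end{equation}
We show that one crossing can make this impossible. Take $d=1$ and $\Lambda=t\jx$, so that $r=\jx$. Let $\varphi\in C_c^\infty((\frac14,\frac34))$ with $\varphi(\frac12)=1$, and consider
\begin{equation}\label{eq.cross}
\partial_tU_1=(t-\tfrac12)\partial_xU_1+t^{-1}\varphi(t)U_2,\qquad\partial_tU_2=t^{-1}U_2 .
\end{equation}
This system satisfies our assumptions, with $D_H$ diagonal and with one block.

\begin{proposition}\label{thm.cross}
For \eqref{eq.cross}, no matrix function $\mc R$ satisfies \eqref{eq.nonosc} for $t\in[\frac34,1]$ and large $\xi$.
\end{proposition}

\begin{proof}
Put $\phi(t):=(t^2-t)/2$ and $\mc I:=\int e^{-\imath\xi\phi}\varphi\,dt$. By stationary phase, $|\mc I|\simeq\xi^{-1/2}$. For $t\geq\frac34$, the solutions are
\[
\hat U=\big(e^{\imath\xi\phi}(u_1+\mc Iu_2),\ tu_2\big),\qquad u_1,u_2\in\C,
\]
and $|\hat U(1/r,\xi)|\simeq|u_1|+\xi^{-1}|u_2|$. Suppose $\mc R$ exists, and let $f(t):=\mc R(t,\xi)(\mc I,t)^T$. The solution taking the value $(\mc I,t)$ at time $t$ has $u_2=1$ and $u_1=\mc I(e^{-\imath\xi\phi(t)}-1)$. In the variable $y:=\xi\phi(t)$, we therefore have
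\[
|f|\simeq\xi^{-1/2}|e^{-\imath y}-1|+\xi^{-1},\qquad|\partial_y^kf|\lesssim_k\xi^{C-k}.
\]
Fix $k\geq|C|+2$, and interpolate $f$ at $k$ consecutive points of $2\pi\mathbb Z$. This gives $|f|\lesssim\xi^{-1}$ between those points. But $|f|\simeq\xi^{-1/2}$ at odd multiples of $\pi$, a contradiction.
\end{proof}

\section{Applications}\label{sec.app}

\subsection{Differential Systems}

Let $C_b^\infty$ denote the functions that are bounded with all derivatives.

\begin{assumption}\label{ass.frame}
Let $\sigma_i=\ell_i+1\in C_b^\infty(\R^d)$ be real, with $\sigma_-:=\inf_{x,i}\sigma_i>0$. Let $V_1,\dots,V_d$ be real vector fields with $C_b^\infty$ coefficients and with determinant bounded away from zero. For every $i$ such that $V_i$ has non-constant coefficients, assume
\begin{equation}\label{eq.subcrit}
\sup_{x,k}\,(\sigma_k(x)-\sigma_i(x))<\sigma_- .
\end{equation}
We set
\[
\eta_i:=t^{\sigma_i(x)}V_i(x)\cdot\xi,\qquad\omega:=\eta/|\eta|,\qquad\bs:=\diag(\sigma_1,\dots,\sigma_d),\qquad\Lambda:=(t^{2\sigma_-}+|\eta|^2)^{1/2}.
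\]
\end{assumption}

\begin{remark}
For the coordinate frame, as in \eqref{eq.intro}, condition \eqref{eq.subcrit} is void. If $V_1=\partial_{x_1}$, the other fields are non-constant, and $\ell_1\leq\dots\leq\ell_d$ are constants, it reads $\ell_d-\ell_1-\ell_2<1$. This is the subcriticality condition of \cite{FRS} for the Kasner exponents $-\ell_i$.
\end{remark}

Choose $0<\delta<\sigma<\sigma_-$, with $\delta$ larger than the suprema in \eqref{eq.subcrit}. A derivative of $t^{\sigma_i(x)}$ costs a factor of $\log t$, and $|\xi|\lesssim\max_kt^{-\sigma_k}|\eta|$. Hence
\[
|\partial_x^\beta\eta|\lesssim t^{-\delta}|\eta|,\qquad|\partial_x^\beta\partial_\xi\eta|\lesssim t^\sigma,\qquad t\partial_t\eta=\bs\eta .
\]
Assumption \ref{ass.gen} follows. On $Z_P$, differentiate the identity $\eta(t)=(t/t')^{\bs}\eta(t')$ with $t'$ fixed, and then put $t'=1/r$. This shows that $\eta$ satisfies the estimates of $S(z^\sigma)$ there. In particular, $\eta\in\Sigma^1$.

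Let $\mc T^\varepsilon$ be the class of functions $f(t,x)=f(0,x)+f_*(t,x)$ with $f(0,\cdot)\in C_b^\infty$ and $|(t\partial_t)^k\partial_x^\beta f_*|\lesssim t^\varepsilon$ for all $k,\beta$. For functions that also depend on $\omega\in\mathbb S^{d-1}$, we require the same of their $\omega$-derivatives.

\begin{proposition}\label{thm.diff}
Suppose Assumption \ref{ass.frame} holds, and consider
\[
\partial_tU=\sum_{i=1}^dt^{\ell_i(x)}A_i(t,x)V_iU+t^{-1}B(t,x)U+F,\qquad A_i,B\in\mc T^\varepsilon .
\]
Suppose there is $M(t,x,\omega)$, with $M^{\pm1}\in\mc T^\varepsilon$, such that $M(\sum_i\omega_iA_i)M^{-1}$ is Hermitian. Then Theorem \ref{thm.main} applies, with $B_P=B(0,x)$.
\end{proposition}

\begin{proof}
The Weyl symbol is $a=\imath\sum_i\eta_iA_i+B+a'$, where $a'(t,x)$ is $O(t^\sigma)$ with all $x$- and $t\partial_t$-derivatives. Since $t\leq z$, Assumption \ref{ass.p} holds, with $\min(\varepsilon,\sigma)$ in place of $\varepsilon$. Assumption \ref{ass.h} holds with $M_H:=M(t,x,\eta/|\eta|)$ and $D_H:=M_H(\sum_i\eta_iA_i)M_H^{-1}$.
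\end{proof}

\subsection{Loss of Regularity}

At frozen $(x,\xi)$, we have
\begin{equation}\label{eq.omega}
t\partial_t\log|\eta|=\bs\omega\cdot\omega,\qquad t\partial_t\omega=\bs\omega-(\bs\omega\cdot\omega)\omega .
\end{equation}
Thus $\omega$ is stationary exactly when it is an eigenvector of $\bs(x)$.

\begin{assumption}\label{ass.loss}
Assumptions \ref{ass.p}, \ref{ass.h} and \ref{ass.frame} hold, and the system has constant multiplicity. On $Z_H$,
\[
B_{\mc G}=B_\infty(x,\omega)+O(t^\varepsilon+\Lambda^{-\varepsilon}),
\]
where $B_\infty$ is bounded, and is Lipschitz in $\omega$ uniformly in $x$.
\end{assumption}

Let $\mc K$ be the closure of $\{(\bs(x),\omega,B_\infty(x,\omega)):x\in\R^d,\ \omega\in\mathbb S^{d-1}\}$, which is compact. Define
\begin{equation}\label{eq.gamma}
\gamma_\pm:=\max\Big\{\frac{\pm\Re\beta}{\varsigma}:\ (\bs,\omega,B)\in\mc K,\ \ \bs\omega=\varsigma\omega,\ \ \beta\text{ an eigenvalue of }B\Big\}.
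\end{equation}

\begin{theorem}\label{thm.loss}
Suppose Assumption \ref{ass.loss} holds, and let $s\in\R$.
\begin{itemize}
\item \emph{Asymptotics:} $\mathscr S^{-1}:H^{s+\gamma}\to\mc X^s$ is bounded for $\gamma>\gamma_-$ and unbounded for $\gamma<\gamma_-$.
\item \emph{Scattering:} $\mathscr S:\mc X^s\to H^{s-\gamma}$ is bounded for $\gamma>\gamma_+$ and unbounded for $\gamma<\gamma_+$.
\end{itemize}
Suppose also that the system is semi-strictly hyperbolic, and that each difference $\sigma_i-\sigma_k$ either vanishes identically or is bounded away from zero. Then both maps are bounded at the endpoints.
\end{theorem}

\begin{proof}
\emph{Step 1: Reduction to $E$.}
The operator $T:=W(1)^{-1}Q_H(1)$ is bounded on every Sobolev space. It has an inverse $T'$, modulo smoothing operators, with the same property. For $u=\mathscr Su_0$ and large $N$, Theorems \ref{thm.main} and \ref{thm.structure} give
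\[
\|u_0\|_{\mc X^s}\simeq\|E(0,1)Tu\|_s+\|u\|_{-N}.
\]
So $\mathscr S:\mc X^s\to H^{s-\gamma}$ is bounded if $E(1,0):H^s\to H^{s-\gamma}$ is. The converse follows by taking $u=T'E(1,0)v$. Likewise, $\mathscr S^{-1}:H^{s+\gamma}\to\mc X^s$ is bounded if and only if $E(0,1):H^{s+\gamma}\to H^s$ is. Passing from $E(1,0)$ to $E(0,1)^*$ replaces $\tilde c$ by $-\tilde c^*$, which exchanges $\gamma_+$ and $\gamma_-$. It therefore suffices to treat $E(1,0)$.

\emph{Step 2: The upper bound.}
Fix $\gamma>\gamma_+$ and $(x,\xi)$ with $\xi\neq0$, and put
\[
G(t):=B_\infty(x,\omega(t))-\gamma\,(\bs\omega\cdot\omega)I .
\]
By \eqref{eq.omega}, \eqref{eq.gamma} and the compactness of $\mc K$, there are uniform constants $\nu,C>0$ such that
\[
|t\partial_t\omega|\leq\nu\quad\Longrightarrow\quad|e^{lG(t)}|\leq Ce^{-\nu l}\quad\text{for all }l\geq0 .
\]
The function $\log|\eta|$ is convex in $\log t$. So each non-zero $\omega_i$ has a fixed sign, and $\log|\omega_i|$ is concave in $\log t$. Hence $\omega$ has total variation at most $2d$.

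We can thus split $(0,1]$ into a uniformly bounded number of intervals, on each of which $G$ varies by at most $\nu/C$. If such an interval contains a time with $|t\partial_t\omega|\leq\nu$, then Gronwall's inequality bounds the forward propagator of $G$ on it by $C$. Any other interval has length at most $2d/\nu$ in $\log t$. So the forward propagator of $G$ is uniformly bounded. Uniformly integrable perturbations preserve this property, and $|\eta|\simeq\Lambda$ on $Z_H$. By \eqref{eq.ctilde},
\[
|e(t,\tau)|\lesssim(\Lu(t)/\Lu(\tau))^\gamma,\qquad0\leq\tau\leq t .
\]

By Duhamel's formula, each $(x,\xi)$-derivative of $e$ costs $\pp_0$ or $\qq_0$, times a factor
\[
1+\int_\tau^t\zl\,\frac{dt'}{t'}\lesssim1+\log(\Lu(t)/\Lu(\tau)).
\]
Since $\gamma>\gamma_+$ is arbitrary, Theorem \ref{thm.structure}(2) applies with $w=\Lu^\gamma$ for every such $\gamma$. Thus
\begin{equation}\label{eq.upper}
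E(1,0)\in\Psi(\jx^\gamma),\qquad E(1,0)-\Op(e(1,0))\in\Psi(\jx^\gamma r^{-\kappa/2}),\qquad\gamma>\gamma_+ .
\end{equation}

\emph{Step 3: A necessary condition.}
If $b\in S(w)$ and $\Op(b)$ is bounded on $L^2$, then
\begin{equation}\label{eq.packet}
|b(X)|\leq\|\Op(b)\|+Cw(X)r(X)^{-\kappa/2}.
\end{equation}
To see this, test $\Op(b)$ on the normalized Gaussian whose Wigner function is $\pi^{-d}e^{-g^\natural_X(Y-X)}$, where $g^\natural=r^\kappa g_0$. This bounds the average of $b$ against that function by $\|\Op(b)\|$. By \eqref{eq.temp},
\[
|b(Y)-b(X)|\lesssim w(X)r(X)^{-\kappa/2}(1+g^\natural_X(Y-X))^C,
\]
and \eqref{eq.packet} follows.

Suppose now that $E(1,0):H^s\to H^{s-\gamma}$ is bounded for some real $\gamma$. Apply \eqref{eq.packet} to $\jD^{s-\gamma}E(1,0)\jD^{-s}$, using \eqref{eq.upper} with the exponent $\gamma_++\kappa'/4$. This gives
\begin{equation}\label{eq.nec}
|e(1,0)|\lesssim\jx^\gamma+\jx^{\gamma_+-\kappa'/4}.
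\end{equation}

\emph{Step 4: The lower bound.}
Let $(\bs_*,\omega_*,B_*)\in\mc K$ attain the maximum defining $\gamma_+$. The largest real part of an eigenvalue of $G_*:=B_*-\gamma_+(\bs_*\omega_*\cdot\omega_*)I$ is zero. Take $\nu>0$ so small that all non-zero real parts are below $-2\nu$. Choose a basis in which $G_*$ is within $\nu/2$ of the diagonal matrix of its eigenvalues. Split $y=(y',y'')$, where $y'$ corresponds to the eigenvalues with real part zero. There is $\nu'>0$ such that, if $|G(t)-G_*|\leq2\nu'$ and $t\partial_ty=Gy$, then
\[
t\partial_t(|y'|^2-|y''|^2)\geq-2\nu(|y'|^2-|y''|^2).
\]
The propagator of such a $G$ from $\tau$ to $t\geq\tau$ therefore has norm $\gtrsim_\nu(\tau/t)^\nu$.

Let $\mu$ be large. Choose $(x,\xi)$ with $|\eta(1)|=\mu$ and with $(\bs(x),\omega(1),B_\infty(x,\omega(1)))$ close to $(\bs_*,\omega_*,B_*)$. We have $r\lesssim\mu^{1/\sigma}$, and $\omega_*$ is stationary for $\bs_*$. So by \eqref{eq.omega}, we can choose the point so close, depending on $\mu$, that
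\[
|B_\infty(x,\omega(t))-\gamma_+(t\partial_t\log|\eta|)I-G_*|\leq\nu',\qquad1/r\leq t\leq1 .
\]
By \eqref{eq.ctilde}, also $|\tilde c-B_\infty|\leq\nu'$ for $C/r\leq t\leq1/C$, with $C$ independent of $\mu$. Over the two remaining time intervals, $e$ and its inverse are bounded independently of $\mu$. Hence
\[
|e(1,0)|\gtrsim_\nu\mu^{\gamma_+}r^{-\nu}\gtrsim\mu^{\gamma_+-\nu/\sigma}.
\]
Since $\mu\simeq\jx$ is arbitrarily large and $\nu$ is arbitrarily small, \eqref{eq.nec} forces $\gamma\geq\gamma_+$.

\emph{Step 5: The endpoint.}
Let $\eta^{(1)},\eta^{(2)},\dots$ be the non-zero components of $\eta$ in the eigenspaces of $\bs(x)$. The distance from $\omega$ to the unit eigenvectors of $\bs(x)$ is bounded by a constant times
\[
D(t):=\sum_{k\neq l}\min\big(|\eta^{(k)}|/|\eta^{(l)}|,\ |\eta^{(l)}|/|\eta^{(k)}|\big).
\]
Each ratio is a multiple of a power of $t$ whose exponent is bounded away from zero. Hence $\int_0^1D\,dt/t\lesssim1$. By \eqref{eq.gamma} and the Lipschitz bound,
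\[
\Re B_{\infty,jj}(x,\omega)\leq\gamma_+\,t\partial_t\log|\eta|+CD .
\]
Integration over $Z_H$ gives $\Re b_{H,j}(1)\leq\gamma_+\log\jx+C$. By Theorem \ref{thm.structure}(3), $E(1,0)\in\Psi(\jx^{\gamma_+})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.intro_loss}]
Use Proposition \ref{thm.diff}, with $M$ the diagonalizer. Then $B_\infty$ is the block-diagonal part of
\[
MBM^{-1}+\big((\bs\omega-(\bs\omega\cdot\omega)\omega)\cdot\nabla_\omega M\big)M^{-1},
\]
evaluated at $t=0$. The second term vanishes at eigenvectors of $\bs$. There, the blocks of $B_\infty$ are similar to the maps $\Pi B(0,x)$ on the ranges of the spectral projections $\Pi$. Now apply Theorem \ref{thm.loss}.
\end{proof}

\subsection{Wave Equations}

Let $\ell_1,\dots,\ell_d>-1$ be distinct constants, and consider
\begin{equation}\label{eq.wave}
\partial_t^2\phi-\sum_{i,j}t^{\ell_i+\ell_j}\mathsf a_{ij}\,\partial^2_{x_ix_j}\phi+\sum_it^{\ell_i-1}\mathsf c_i\,\partial_{x_i}\phi+t^{-1}\mathsf g\,\partial_t\phi+t^{-2}\mathsf h\,\phi=0 .
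\end{equation}
The coefficients are functions of $(t,x)$ in $\mc T^\varepsilon$, and $\mathsf a$ is real, symmetric and uniformly positive. Take $V_i=\partial_{x_i}$. Then $\hat\Lambda$ from \eqref{eq.Lhat} is an invertible Fourier multiplier, and we set $U:=(\Op(\hat\Lambda)\phi,\ t\partial_t\phi)$.

\begin{corollary}
Theorems \ref{thm.main} and \ref{thm.loss}, including the endpoint bounds, apply to \eqref{eq.wave}. With all coefficients evaluated at $(0,x)$,
\[
B_P=\begin{bmatrix}0&1\\-\mathsf h&1-\mathsf g\end{bmatrix},\qquad
\gamma_\pm=\pm\frac12+\sup_{x,i}\frac{\pm(1-\Re\mathsf g)+\mathsf a_{ii}^{-1/2}|\Re\mathsf c_i|}{2(\ell_i+1)} .
\]
\end{corollary}

\begin{proof}
By \eqref{eq.h}, the symbol of the system for $U$ is
\[
a=\begin{bmatrix}t\partial_t\log\hat\Lambda&\hat\Lambda\\-(\mathsf a\eta\cdot\eta+\imath\,\mathsf c\cdot\eta+\mathsf h)/\hat\Lambda&1-\mathsf g\end{bmatrix}\quad\text{modulo }t^\kappa\Sigma^0 .
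\]
This gives Assumption \ref{ass.p}. On $Z_H$, put $\mu:=(\mathsf a\omega\cdot\omega)^{1/2}$, and let $M_H$ have the rows $(\pm\imath\mu,1)$. Then $D_H=\diag(\mu\Lambda,-\mu\Lambda)$. Up to $O(t^\kappa+\Lambda^{-1})$, the diagonal entries of $B_H$ are
\[
\tfrac12\big(\bs\omega\cdot\omega+t\partial_t\log\mu+1-\mathsf g\mp\mathsf c\cdot\omega/\mu\big).
\]
The unit eigenvectors of $\bs$ are the coordinate vectors and their negatives. At these, $t\partial_t\log\mu=O(t^\varepsilon)$. Now apply \eqref{eq.gamma}.
\end{proof}

\begin{remark}
Take $\mathsf a=I$, $\mathsf g=1$, $\mathsf h=0$, and $\mathsf c$ constant. Apart from the half-derivative shift found in \cite{Li}, the exact Sobolev loss in each direction is $\max_i|\Re\mathsf c_i|/(2(\ell_i+1))$. In the Sobolev scale, the estimates of \cite[Section 3.2]{SS} give the upper bound $|\mathsf c|/(2(\min_i\ell_i+1))$.
\end{remark}

\end{document}
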